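\documentclass[preprint,amsmath,amssymb,aps,showkeys]{revtex4}

\newcommand{\lQ}{\lambda_Q}
\newcommand{\lQh}{\hat{\lambda}_Q}
\newcommand{\ex}[1]{\langle #1 \rangle}
\newcommand{\din}{d^{in}}
\newcommand{\dout}{d^{out}}
\newcommand{\eps}{\epsilon}
\newcommand{\ty}{\tilde{y}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Bounding the Error of the Mean-Field Approximation to the Largest Eigenvalue of Directed Networks with Arbitrary Link Probabilities and Node Biases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thresholds for percolation and for instability on a directed network are commonly estimated from the largest eigenvalue $\lQ$ of the matrix $Q_{ij}=q_iA_{ij}$, where $A$ is the adjacency matrix and $0\le q_i\le1$ is the bias of node $i$. Ott and Pomerance proposed mean-field approximations to $\lQ$ and tested them numerically. Proofs of such approximations have since been given for ensembles whose mean matrix has low rank. Here we treat $N$-node networks with independent links of arbitrary probabilities $p_{ij}$, with no assumption on rank or spectral gap. Let $\Lambda>1$ be the largest eigenvalue of the mean of $Q$, let $\phi$ be its eigenvector scaled to have maximum one, and let $\mu=\max q_ip_{ij}/\phi_i$. We prove that $|\lQ-\Lambda|\le C(\sqrt{\mu}+\mu)\log^3N$, apart from an event whose probability we bound explicitly. Three consequences are (i) error bounds for the mean-field theory with heavy-tailed degrees, assortativity and communities, from bounded mean degree up to dense networks; (ii) the same bounds for spatial networks; and (iii) the exact threshold exponent for the link range below which the approximation fails on a ring. The order $\sqrt{\mu}$ of the error and the exponent in the failure probability are both shown to be optimal.
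\end{abstract}

\keywords{complex networks, eigenvalues, random matrices, percolation, Boolean networks}
\maketitle

\section{\label{sec:intro}Introduction}

Many properties of a directed network of $N$ nodes are governed by its adjacency matrix $A$, in which $A_{ij}=1$ when node $i$ receives a link from node $j$, $A_{ij}=0$ when it does not, and $A_{ii}=0$. In weighted site percolation \cite{roh08} and in Boolean models of gene regulation \cite{pogl}, each node also carries a probability $q_i$, called its bias. The transition is then estimated from the largest eigenvalue $\lQ$ of
\begin{equation}
Q_{ij}=q_iA_{ij},\qquad 0\le q_i\le 1 .
\end{equation}

Building on Ref.~\cite{roh07}, Ott and Pomerance \cite{op} approximated $\lQ$ for Markovian networks. Each node has a class $z$, consisting of its in-degree $\din$, out-degree $\dout$, bias and community. A link leaving class $z'$ enters class $z$ with probability $\Pi(z|z')$. Their approximation $\lQh$ is the largest eigenvalue of
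\begin{equation}
\label{eq:markov}
\lQh\, v(z)=q\sum_{z'}\Pi(z|z')\,(\dout)'\,v(z').
\end{equation}
When the two ends of a link are uncorrelated this gives
\begin{equation}
\label{eq:op}
\lQh=\ex{q\din\dout}/\ex{d},
\end{equation}
where $\ex{\cdot}$ is a node average and $\ex{d}$ is the mean degree. Reference~\cite{op} also solved Eq.~\eqref{eq:markov} for communities and, to first order, for assortativity. That $\lQ$ is close to $\lQh$ was assumed there, and was checked by simulation.

Rigorous results have followed for several ensembles with independent links. Burstein \cite{burstein} counted paths to prove the unbiased form of Eq.~\eqref{eq:op} for Chung--Lu networks, and extended it to finitely many communities. Bordenave, Coste and Nadakuditi \cite{bcn} and Coste and Stephan \cite{cs} located the outlying eigenvalues of sparse weighted networks. They take link probabilities of order $1/N$ and a mean matrix of low rank, or low effective rank, with delocalized eigenvectors. Recently Hazra and Passuello \cite{hp} treated finite-rank ensembles with bounded weights and $\ex{d}\gg\log^{\xi}N$, $\xi>8$. They showed that the largest eigenvalue is within $O(\ex{d}^{1/2})$ of the mean-field value, and that its fluctuations about its own expectation are Gaussian, of size $(\ex{d}/N)^{1/2}$.

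These results, however, rely on the low rank of the mean matrix. They do not apply when the number of communities is a power of $N$, or when nodes connect only to nearby nodes in space. General inhomogeneous profiles have been treated for centered matrices \cite{bbk,han}, but the scale found there is that of the bulk of the spectrum, typically $\ex{d}^{1/2}$, which can far exceed the fluctuations of $\lQ$. We therefore ask how accurate the mean-field value is when the link probabilities are arbitrary.

We will show that a single number $\mu$, computed from the mean-field eigenvector, controls the answer (Sec.~\ref{sec:model}). Our results include a two-sided error bound that needs neither low rank nor a spectral gap (see Eq.~\eqref{eq:main}), its specialization to the networks of Ref.~\cite{op} (see Eq.~\eqref{eq:kernelbound}), and the limit of the eigenvalue for a ring network, which shows where mean-field theory stops being correct (see Eq.~\eqref{eq:stair}). In the setting of Ref.~\cite{hp}, the bound on the distance to the mean-field value improves from $\ex{d}^{1/2}$ to $(\ex{d}/N)^{1/2}\log^3N$, and it remains valid at bounded mean degree.

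Several standard facts will be needed. A nonnegative matrix has a nonnegative eigenvector belonging to its spectral radius. This radius increases with the entries, and is at least the smallest row sum of any principal submatrix. If $X$ is a sum of independent variables in $[0,1]$ and $\E X\ge\nu$, then Chernoff's bound reads
\begin{equation}
\label{eq:chernoff}
\Prob[X\le(1-\eta)\nu]\le e^{-\eta^2\nu/2},\qquad 0<\eta<1 .
\end{equation}
Finally, let the elements of a finite set be present independently, and let $Z$ count the members of a given family of subsets that are wholly present. Janson's inequality (Theorem 2.14 of Ref.~\cite{jlr}) gives
\begin{equation}
\label{eq:janson}
\Prob[Z\le \E Z/2]\le \exp[-(\E Z)^2/8\Delta].
\end{equation}
Here $\Delta$ is the sum, over ordered pairs of intersecting members (equal members included), of the probability that both are present.

\section{\label{sec:model}Networks with Independent Links}

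Let $N\ge3$, and let the $A_{ij}$ be independent with $\Prob[A_{ij}=1]=p_{ij}$ and $p_{ii}=0$. The mean of $Q$ is $M_{ij}=q_ip_{ij}$. We state our bounds in terms of a trial vector $\phi$ and positive numbers $\mu$ and $y$ such that
\begin{equation}
\label{eq:trial}
0<\phi_i\le1,\qquad M_{ij}\le\mu\phi_i\quad\text{for all } i,j,\qquad \eps\equiv\mu/y .
\end{equation}
Inequalities between vectors are componentwise. We fix $0<\gamma\le1$ and $D\ge1$. The letters $C$ and $c$ denote positive constants that depend only on $\gamma$ and $D$ and may change from line to line.

\textit{Upper bound.} If $M\phi\le y\phi$, and $t$ is a positive integer with $(1+\gamma)t\le y^2$, then
\begin{equation}
\label{eq:upper}
\Prob\left[\lQ>y+C(\sqrt{\mu}+\mu)\log^3N\right]\le N^{-D}+N\left(C\eps\log^5N\right)^{t+1}.
\end{equation}
For large $y$ there is a sharper form with explicit constants. If $M\phi\le y\phi$ and $r\le y/2$ is a positive integer, then
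\begin{equation}
\label{eq:explicit}
\Prob\left[\lQ\ge ye^{u/y}\right]\le Ne^{-r},\qquad u=8e\mu+4\sqrt{e\mu r}.
\end{equation}

\textit{Lower bound.} If $M\phi\ge y\phi$ and $y^2\ge1+\gamma$, then
\begin{equation}
\label{eq:lower}
\Prob\left[\lQ<y-C(\sqrt{\mu}+\mu)\log^3N\right]\le N^{-D}.
\end{equation}

Suppose that $M$ is irreducible; otherwise its irreducible blocks can be treated separately. We may then take $y$ to be its largest eigenvalue $\Lambda$, take $\phi$ to be the eigenvector with $\max\phi_i=1$, and set $\mu=\max M_{ij}/\phi_i$. Equations \eqref{eq:upper} and \eqref{eq:lower} combine to give our main result. For each positive integer $t\le\Lambda^2/(1+\gamma)$,
\begin{equation}
\label{eq:main}
|\lQ-\Lambda|\le C(\sqrt{\mu}+\mu)\log^3N
\end{equation}
with probability at least $1-2N^{-D}-N(C\eps\log^5N)^{t+1}$.

With this choice, $\eps=\max_{ij}\left[p_{ij}/\sum_lp_{il}\phi_l\right]$. Thus $1/\eps$ is an effective number of candidate inputs per node, and need not be comparable to the degree. If $\eps\le N^{-\alpha}$, the failure probability tends to zero whenever $\alpha>1/(t+1)$. In particular $\alpha>1/2$ suffices for every fixed $\Lambda>1$. If $\Lambda\ge C\log N$ and $\eps\le c$, Eq.~\eqref{eq:explicit} shows that the term containing $t$ can be omitted.

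In the proofs it is convenient to reverse all arrows, so that $A_{ij}=1$ is drawn as a link $i\to j$ with tail $i$ and head $j$. For a walk or subnetwork $w$, let $|w|$ be its number of links, and let $Q(w)$ and $M(w)$ be the products of the entries of $Q$ and $M$ over these links. If no link is repeated, $\E Q(w)=M(w)$. When $M\phi\le y\phi$, applying Eq.~\eqref{eq:trial} to the last step of a walk gives, for $n\ge1$ and $m\ge0$,
\begin{equation}
\label{eq:heat}
(M^n)_{ab}\le\eps y^n\phi_a,\qquad \sum_b(M^m)_{ab}(M^n)_{bb}\le\eps y^{m+n}.
\end{equation}

\section{\label{sec:bounds}Bounds on $\lQ$}

Both upper bounds come from one observation. Put $x=ye^{\delta}$ with $\delta>0$, and consider a realization with $\lQ\ge x$. Let $f\ge0$ be an eigenvector for $\lQ$, and let $a$ be a node where $f$ is largest. Start a walker at $a$ and move it from $i$ to $j$ with probability $Q_{ij}f_j/(\lQ f_i)$. This is the usual Markov chain associated with a nonnegative matrix \cite{parry}. The probability that its first steps form a given walk $w$, ending at $b$, is
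\begin{equation}
\label{eq:walker}
Q(w)\lQ^{-|w|}f_b/f_a\le Q(w)x^{-|w|}.
\end{equation}
The right side does not involve $f$. We will run the walker repeatedly and sum this bound over all possible outcomes and all $a$. The sum is at least one whenever $\lQ\ge x$, so its ensemble average bounds $\Prob[\lQ\ge x]$. Each run closes a loop, and each closure costs a factor $\eps$. As in the trace method \cite{fk,friedman}, the work lies in counting closures.

\subsection{\label{sec:large}Upper Bound for Large $y$}

Let $r\le y/2$. We make $r$ runs from $a$. Each run is conditioned not to begin with the first link of an earlier run; by Eq.~\eqref{eq:walker} this condition has probability at least $1-r/x\ge1/2$. A run ends when the walker returns to $a$, or when it selects a link already used in this or an earlier run. In the second case the selected link is not counted as part of the run.

The runs are then nonempty, and no link occurs twice among them. A run $w$ that returns to $a$ has probability at most $2Q(w)x^{-|w|}$. A run that ends by selecting a specified old link has probability at most $2Q(w)x^{-|w|-1}$.

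Averaging over the ensemble replaces $Q$ by $M$. Fix the lengths $n_1,\dots,n_r$, with total $n$, and sum over the runs from last to first. Run $i$ either returns to $a$ or selects one of at most $n$ old links. In each case its endpoint is either a prescribed node or a prescribed earlier position of the same run. By Eq.~\eqref{eq:heat}, the sum of $M(w)$ in each case is at most $\eps y^{n_i}$. Therefore
\begin{equation}
\Prob[\lQ\ge x]\le N\sum_{n_1,\dots,n_r\ge1}(2\eps)^r(1+n/x)^re^{-\delta n}.
\end{equation}
Since $(1+n/x)e^{-\delta n/2r}\le1+2r/(\delta y)$ and $\sum_{n\ge1}e^{-\delta n/2}\le2/\delta$, setting $\delta=u/y$ gives
\begin{equation}
\Prob[\lQ\ge x]\le N\left(\frac{4\mu}{u}+\frac{8\mu r}{u^2}\right)^r .
\end{equation}
For the $u$ of Eq.~\eqref{eq:explicit}, each term in parentheses is at most $1/2e$. This proves Eq.~\eqref{eq:explicit}.

From now on let $r=\lceil(D+2)\log N\rceil$. In proving Eq.~\eqref{eq:upper} we may assume that $\eps\log^5N$ is smaller than any fixed constant, since otherwise the right side exceeds one for large $C$. If $y\ge2r$, we then have $u\le y$ and $ye^{u/y}\le y+2u$, so Eq.~\eqref{eq:upper} follows from Eq.~\eqref{eq:explicit}.

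\subsection{\label{sec:small}Upper Bound for Small $y$ and the Effect of Short Loops}

Now let $y<2r$, and put $\delta^2=C_0\eps\log^5N\le1$ with $C_0$ a large constant. Then $x\le6r$ and $x-y\le C\sqrt{\mu}\log^3N$. Node $a$ may now have too few links to start $r$ separate runs, so the walker must be allowed to travel a short way along old links.

\textit{Counting walks.} Let $K$ be a network whose nodes can all be reached from $a$, and which has at most $t$ links outside a spanning tree. We claim that the number $W_n$ of walks of length $n$ in $K$ from $a$ to a given node $b$ satisfies
\begin{equation}
\label{eq:walks}
W_n\le Cx^{n+1}e^{-cn}.
\end{equation}

Consider first any network without self-links in which $\sum_i(k_i-1)_+\le g-1$, where $k_i$ is the number of links with head $i$. At most $g$ walks of length one end at $b$. The number of length two is $\sum_{i\to b}k_i\le k_b+\sum_{i\ne b}(k_i-1)_+\le g$. Hence at most $g^{\lceil n/2\rceil}$ walks of length $n$ end at $b$. For $K$ we may take $g=t+1$. If $t\ge2/\gamma$, then $t+1\le x^2(1+\gamma/2)/(1+\gamma)$, and Eq.~\eqref{eq:walks} follows.

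If $t<2/\gamma$, let $K'$ be the subnetwork induced by the nodes reachable from a directed cycle of $K$. In $K'$ every $k_i\ge1$, and the number of links exceeds the number of nodes by at most $t-1$. So $g=t$ serves for $K'$. A walk from $a$ is a simple path until it enters $K'$, and it stays in $K'$ afterwards. There are at most $2^t$ simple paths between two nodes of $K$, because any two differ by an element of its cycle space modulo 2. Summing over the entry time gives $W_n\le(n+1)2^tt^{\lceil n/2\rceil}$. Since $t\le x^2/(1+\gamma)$, Eq.~\eqref{eq:walks} again follows.

\textit{The runs.} Choose an integer $L\le C\log r$ so large that $(1+rL)$ times $Cxe^{-cL}$ is at most $1/2$. We build subnetworks $H_0\subset H_1\subset\cdots$, starting from the single node $a$. Given $H_s$, start the walker at $a$, and condition it to take a link outside $H_s$ within its first $L$ steps. From that link on, follow it until it reaches a node of $H_s$ or repeats a node. The new links form an \textit{ear}, and adding the ear gives $H_{s+1}$.

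For $s\ge1$, every node of $H_s$ is the tail of a link, and exactly $s$ links lie outside a breadth-first spanning tree rooted at $a$. We call these the \textit{closing} links. A closing link is \textit{local} if its tail is at distance less than $L$ from $a$. Every leaf of the tree is the tail of a closing link. For $s\le r$ there are thus at most $r$ leaves, and at most $1+rL$ nodes within distance $L$ of $a$. We stop when $s=r$, or as soon as there are more than $t$ local closing links.

Before we stop, Eq.~\eqref{eq:walks} applies to the links of $H_s$ whose tails are at distance less than $L$. By Eq.~\eqref{eq:walker} and the choice of $L$, the walker stays in $H_s$ for $L$ steps with probability at most $1/2$. A given ear $w$ therefore has conditional probability at most
\begin{equation}
2\sum_{n<L}W_nx^{-n}\,Q(w)x^{-|w|}\le Cr\,Q(w)x^{-|w|}.
\end{equation}

A final network $H$ with $s$ ears can arise in at most $(2r)^s$ ways. Indeed, its history is determined by listing the first links of ears $2,\dots,s$, since each node has exactly one outgoing link not on this list. The listed links leave nodes that have two or more outgoing links, and such nodes have at most $2(s-1)$ outgoing links in all. We conclude that
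\begin{equation}
\label{eq:sumH}
\Prob[\lQ\ge x]\le\sum_H(Cr^2)^{s}M(H)x^{-|H|},
\end{equation}
where the sum runs over all rooted networks at which the construction can stop.

\textit{Summing over $H$.} Fix first the shape of $H$, and sum over the labels of its nodes. By Eq.~\eqref{eq:trial}, a closing link with tail $i$ contributes at most $\eps y\phi_i$. Every leaf thus carries a factor $\phi_i$. We sum over the tree from the leaves to the root, using $M\phi\le y\phi$ and $\phi_i^2\le\phi_i$. This gives
\begin{equation}
\label{eq:shape}
\sum_{\text{labels}}M(H)x^{-|H|}\le N\eps^se^{-\delta|H|}.
\end{equation}

Next we count the shapes with $s$ closing links, of which at least $j$ are local. List the closing links with $j$ local ones first. Build the tree by adding, for each closing link in turn, the missing part of the tree path to its tail. This part has a length $n_i\ge0$ and a point of attachment. Except for the first path, which starts at the root, the point of attachment has at least two outgoing links in $H$. It is therefore the start of an ear, and lies within distance $L$ of $a$. This leaves at most $1+rL$ choices.

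The finished tree has $v=1+\sum n_i$ nodes, and it remains to choose the heads of the closing links. For each of the first $j$ we have $n_i<L$ and at most $1+rL$ possible heads. For each of the others there are at most $v$. Now $|H|\ge\sum n_i$, and
\begin{equation}
v^{s-j}e^{-\delta v/2}\le(r/\delta)^{s-j},\qquad \sum_{n\ge0}e^{-\delta n/2}\le3/\delta .
\end{equation}
Using these with Eq.~\eqref{eq:shape}, the contribution of such shapes to Eq.~\eqref{eq:sumH} is at most
\begin{equation}
\label{eq:contrib}
2N\left(Cr^4L^3\eps\right)^{j}\left(Cr^4L\eps/\delta^2\right)^{s-j}.
\end{equation}
The first factor in parentheses is at most $C\eps\log^5N$, and the second is at most $1/e$ if $C_0$ is large. Stopping at $s=r$ is covered by $j=0$, and contributes at most $2Ne^{-r}\le N^{-D}$. Stopping for the other reason is covered by $j=t+1$, summed over $s\ge t+1$, and contributes at most $N(C\eps\log^5N)^{t+1}$. This completes the proof of Eq.~\eqref{eq:upper}.

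\subsection{\label{sec:lower}Lower Bound}

Many long walks do not by themselves imply a large eigenvalue, since the walks may never close up. We will instead find a set of nodes each of which starts many walks that end in the same set. A small fraction of the links is held back for the last step of these walks, as in the sprinkling method of percolation theory \cite{aks}.

We call $\phi(F)=\sum_{i\in F}\phi_i$ the \textit{mass} of a set $F$. Put $\beta=\gamma/24$, so that $y\ge1+8\beta$, and define
\begin{gather}
\delta=C_0\left(\sqrt{\eps/y}+\eps\right)\log^3N,\qquad k=\lceil\delta^{-1}\log^2N\rceil,\qquad \ty=(1-2\delta)y,\\
m_0=C_1\log N,\qquad \ell=\lceil2\beta^{-1}\log N\rceil,\qquad m=(\ell+1)m_0,\qquad \zeta=2m/\beta .
\end{gather}
We choose $C_1$ large and then $C_0$ much larger. Until the last step, $C$ and $c$ do not depend on either. Since $\delta y=C_0(\sqrt{\mu}+\mu)\log^3N$, Eq.~\eqref{eq:lower} is trivial unless $\delta\le\beta/10$, which we assume. Then $\ty\ge1+4\beta$, and our choice of constants ensures that
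\begin{equation}
\label{eq:budget}
\eps(\ell+1)(\zeta+m)\le\delta .
\end{equation}
Also, $M\phi\ge y\phi$ and Eq.~\eqref{eq:trial} imply $\eps\ge1/N$ and $y\le N$.

\textit{Step (i): removing the biases.} Following the percolation interpretation of $q_i$ \cite{roh08}, keep each link $i\to j$ of $A$ independently with probability $q_iy\phi_i/(M\phi)_i\le q_i$, and call the result $A^0$. In the rest of this subsection $M$ denotes the matrix of link probabilities of $A^0$. It obeys Eq.~\eqref{eq:trial} and $M\phi=y\phi$. We can arrange that $A^0$ contains two independent networks $A^1$ and $A^2$, with independent links of probabilities $(1-\delta)M_{ij}$ and $\delta M_{ij}$, because their union has link probabilities at most $M_{ij}$. Note that deleting a set $B$ of nodes has a small effect on every row:
\begin{equation}
\label{eq:deplete}
\sum_{j\notin B}M_{ij}\phi_j\ge[1-\eps\phi(B)]\,y\phi_i .
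\end{equation}

\textit{Step (ii): finding active nodes.} The $n$th shell of $a$ is the set of nodes at directed distance $n$ from $a$ in $A^1$. Call $a$ \textit{active} if one of its shells $0,\dots,\ell$ has mass at least $m_0$. We claim that any fixed set $J$ with $\phi(J)\ge\zeta$ contains an active node, except with probability $N^{-D-4}$.

We grow disjoint sets $F_0,F_1,\dots$ with masses in $[\zeta,\zeta+m]$, where $F_0\subset J$. Each of their nodes has an ancestor in $F_0$, and a node of $F_0$ is its own ancestor. Given $F_n$ with $n<\ell$, reveal its rows of $A^1$, which have not been examined before. Let $F'$ be the set of nodes outside $B=F_0\cup\dots\cup F_n$ that receive a link from $F_n$. Each inherits the ancestor of one of its parents.

Nodes $j\notin B$ join $F'$ independently, with probability at least $1-e^{-\pi_j}$, where $\pi_j=(1+4\beta)y^{-1}\sum_{i\in F_n}M_{ij}$. By Eq.~\eqref{eq:budget}, $\pi_j\le2\delta$, so this probability is at least $(1-\delta)\pi_j$. Equations \eqref{eq:budget} and \eqref{eq:deplete} then give
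\begin{equation}
\E\phi(F')\ge(1+4\beta)(1-\delta)^2\zeta\ge(1+3\beta)\zeta .
\end{equation}
By Eq.~\eqref{eq:chernoff}, $\phi(F')\ge(1+2\beta)\zeta$ except with probability $e^{-c\zeta}$.

Group $F'$ into families with a common ancestor. If some family has mass at least $m$, it lies in the shells $0,\dots,\ell$ of its ancestor, which is therefore active. Otherwise, form $F_{n+1}$ by taking families in order of decreasing mass until the total reaches $\zeta$. Let $R_n$ be the number of ancestors represented in $F_n$. As every family has mass less than $m$, we have $R_n\ge2(1+2\beta)/\beta$, and so
\begin{equation}
R_{n+1}\le\lceil R_n/(1+2\beta)\rceil\le R_n/(1+\beta).
\end{equation}
This cannot happen $\ell$ times, because $R_0\le N<(1+\beta)^{\ell}$. The claim follows, since $\ell e^{-c\zeta}\le N^{-D-4}$ for large $C_1$.

\textit{Step (iii): marking nodes.} Fix $b$, and form $J$ by including each $j$ independently with probability $\rho_j=2\zeta M_{bj}/(y\phi_b)\le1/2$. The mean mass of $J$ is $2\zeta$. By Eq.~\eqref{eq:chernoff} and step (ii), $J$ has no active node with probability at most $2N^{-D-4}$. On the other hand, for any $A^1$ with $\sum_{j\text{ active}}\rho_j<1$, this probability is at least $e^{-2}$. Hence, except with probability $2e^2N^{-D-3}$,
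\begin{equation}
\label{eq:dense}
\sum_{j\text{ active}}M_{bj}\ge y\phi_b/2\zeta\qquad\text{for all } b .
\end{equation}
In particular, active nodes exist.

Given any $A^1$ satisfying Eq.~\eqref{eq:dense}, the nodes $b$ independently have an $A^2$ link to an active node, with probability at least $\theta\phi_b$, where $\theta=\delta/4\zeta$. We thin these events to probability exactly $\theta\phi_b$ and call the surviving nodes \textit{marked}. If Eq.~\eqref{eq:dense} fails, we assign marks with the same probabilities at random. The conditional law of the marks is the same for every $A^1$, so the marks are independent of $A^1$.

\textit{Step (iv): counting walks to marked nodes.} Fix $a$, and reveal its shells until the first one, say the $n$th with $n\le\ell$, that has mass at least $m_0$. If there is none, $a$ is not active and there is nothing to do. Otherwise, choose a subset $F$ of this shell with $m_0\le\phi(F)\le m_0+1$, and let $B$ be the union of the earlier shells. Only the rows in $B$ have been revealed, and $\phi(B\cup F)\le m+1$.

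In the other rows of $A^1$, delete all links into $B\cup F$. By Eq.~\eqref{eq:deplete} we can thin these rows further so that their link probabilities $P_{ij}$ satisfy
\begin{equation}
\label{eq:P}
\sum_jP_{ij}\phi_j=\ty\phi_i,\qquad P_{ij}\le2\eps\ty\phi_i .
\end{equation}
Let $h=\max(1,\lfloor\ty/2\rfloor)$, so that $1/4\le h/\ty\le1/(1+4\beta)$. A walk of length $k$ starting in $F$ is \textit{admissible} if it repeats no link and visits no node more than $h$ times. Let $Z$ count the admissible walks that are present in the thinned network and end at a marked node. We will express the estimates through
\begin{equation}
\omega=k^2\eps/y\le4/(C_0\log N)^2 .
\end{equation}

To find $\E Z$, consider the Markov chain with transition probabilities $P_{ij}\phi_j/(\ty\phi_i)$, started at $i\in F$ with probability $\phi_i/\phi(F)$. Then $\E Z$ is $\theta\ty^k\phi(F)$ times the probability that its first $k$ steps are admissible.

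Whatever its past, the chain moves to a given node $i$ with probability at most $2\eps\phi_i$. It does so and then takes a given link $i\to j$ with probability at most $2\eps/\ty$. As there are no self-links, it repeats a link with probability at most $k^2\eps/\ty$. Since $2k\eps\le1$, it visits some node $h+1$ times with probability at most $(k+1)(2k\eps)^h/h!\le4k^2\eps/h$. Both bounds are at most $C\omega$, and so
\begin{equation}
\label{eq:EZ}
\E Z\ge\theta\ty^k\phi(F)/2 .
\end{equation}

We now bound $\Delta$ in Eq.~\eqref{eq:janson}, where the independent elements are the links and the marks. Condition on the presence of one admissible walk $w$ and of its mark. We must sum the conditional probabilities of the admissible walks $w'$ that share a link or the endpoint with $w$. Call a link \textit{old} if it belongs to $w$ and \textit{new} otherwise. Give weight $1/\ty$ to an old link and $P_{ij}/\ty$ to a new one, and split $w'$ into maximal old and new stretches.

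By Eq.~\eqref{eq:P}, the new stretches of a given positive length from $i$ to a given node have total weight at most $2\eps\phi_i$. Each node has at most $h$ old links in each direction. The old stretches with a given first link therefore have total weight at most $\sum_{l\ge1}h^{l-1}/\ty^l\le C/y$. Those of length $l$ with a given last node have total weight at most $(1+4\beta)^{-l}$.

A new stretch followed by an old one involves at most $k$ choices for the new length and $k$ for the first old link. Its total weight is thus at most $C\omega\le1/2$ from a given node, and at most $C\omega\phi(F)$ from all of $F$. If $w'$ begins with an old link, this is the first link of $w$, since $w$ never returns to $F$. Summing a geometric series, the initial parts of $w'$ that end with an old stretch have total weight
\begin{equation}
S\le C[1+\omega\phi(F)] .
\end{equation}

There are two ways to finish $w'$. If its endpoint $b$ differs from that of $w$, then it contains an old stretch. After the last one comes a new stretch of determined length, possibly zero, and a new mark with probability $\theta\phi_b$. By Eq.~\eqref{eq:P} this case contributes at most $\theta S$.

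If the endpoints agree, trace backward the final old stretch, of length $l\ge0$. For $l<k$ it is preceded by a new stretch with determined length and last node, and summing over $l$ gives at most $C\eps[\phi(F)+S]$. The case $l=k$ gives at most $(1+4\beta)^{-k}\le1/N\le\eps$.

Restoring the factor $\ty^k$ and using Eq.~\eqref{eq:EZ}, we obtain
\begin{equation}
\frac{\Delta}{(\E Z)^2}\le C\left(\frac1{m_0}+\omega+\frac{\eps}{\theta}\right)\le\frac{C}{\log N}\left(\frac1{C_1}+\frac{C_1}{C_0}\right).
\end{equation}
With our choice of constants, Eq.~\eqref{eq:janson} shows that $Z\ge\E Z/2$ except with probability $N^{-D-4}$. Since $\theta\ge4\eps\ge4/N$, this implies $Z\ge\ty^k/N$.

Prefix each of these walks by a shortest path from $a$. Its links have their tails in $B$, so no link is repeated. Thus, except with probability $N^{-D-3}$, every active node starts at least $\ty^k/N$ walks in $A^0$ that repeat no link, end at marked nodes, and have a common length between $k$ and $k+\ell$.

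\textit{Step (v): restoring the biases.} Let $U_n(a,b)$ count the walks of length $n$ from $a$ to $b$ in $A^0$ that repeat no link. It vanishes for $n>N^2$, and by step (i), $\E[U_n(a,b)\,|\,A]\le(Q^n)_{ab}$. By Markov's inequality, except with probability $N^{-D-1}$,
\begin{equation}
U_n(a,b)\le N^{D+5}(Q^n)_{ab}\qquad\text{for all } a,\ b \text{ and } n\ge1 .
\end{equation}
Apply this to the walks of step (iv), and separately to the link from each marked node to an active node. We find that the principal submatrix of $\sum_{n=k+1}^{k+\ell+1}Q^n$ on the active nodes has all row sums at least $N^{-2D-11}\ty^k$. Hence
\begin{equation}
\sum_{n=k+1}^{k+\ell+1}\lQ^n\ge N^{-2D-11}\ty^k .
\end{equation}
If $\lQ\le y\le N$, the left side is at most $(\ell+1)N^{\ell+1}\lQ^k$. Therefore
\begin{equation}
\lQ\ge\ty\exp(-Ck^{-1}\log^2N)\ge y(1-C\delta).
\end{equation}
The three exceptional probabilities in steps (iii)--(v) add up to at most $N^{-D}$. This proves Eq.~\eqref{eq:lower}.

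\section{\label{sec:tests}Applications and Tests of Sharpness}

\subsection{Nodal Correlations, Assortativity and Communities}

We return to the original direction of the links. The independent-link form of a Markovian network has $p_{ij}=\Pi(z_i|z_j)\dout_j/N_{z_i}$ for $i\ne j$, where $N_z$ is the size of class $z$ and the degrees are target values. Let $\hat M$ be the matrix $q_ip_{ij}$ with this expression used on the diagonal as well. If $v$ is a positive solution of Eq.~\eqref{eq:markov}, then $\phi_i\propto v(z_i)/N_{z_i}$ satisfies $\hat M\phi=\lQh\phi$. With $\max\phi_i=1$ and $\mu=\max\hat M_{ij}/\phi_i$, removing the diagonal gives
\begin{equation}
(\lQh-\mu)\phi\le M\phi\le\lQh\phi .
\end{equation}
We apply Eq.~\eqref{eq:upper} with $y=\lQh$ and, for small $\eps$, Eq.~\eqref{eq:lower} with $y=\lQh-\mu$ and $\gamma/2$ in place of $\gamma$. It follows that Eq.~\eqref{eq:main} holds with $\lQh$ in place of $\Lambda$. This proves the supposition of Ref.~\cite{op} for these ensembles whenever the stated error and failure probability are small. The number of classes is unrestricted.

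The parameter $\mu$ can often be bounded without finding $\phi$. Suppose that
\begin{equation}
p_{ij}=G_{ij}\frac{\din_i\dout_j}{N\ex{d}},\qquad G^{-1}\le G_{ij}\le G,
\end{equation}
where the factors $G_{ij}$ describe any pattern of assortativity or community preference. Discard the nodes with $q_i\din_i=0$, which do not affect $\lQ$. The eigenvalue equation shows that $\phi_i/(q_i\din_i)$ varies with $i$ by at most a factor $G^2$. Hence $\mu\le G^3\mu_0$, where $\mu_0=\max(q\din)\max(\dout)/(N\ex{d})$. For $\mu_0\le1$ we obtain
\begin{equation}
\label{eq:kernelbound}
|\lQ-\lQh|\le CG^3\sqrt{\mu_0}\,\log^3N,
\end{equation}
with the probability given below Eq.~\eqref{eq:main} and $\eps=G^3\mu_0/\lQh$. No expansion in the strength of the assortativity is involved. For $G=1$, $\lQh$ is given by Eq.~\eqref{eq:op}.

For example, if $G$ and the target degrees are bounded and $\lQh$ stays above one by a fixed amount, the error is $O(N^{-1/2}\log^3N)$. As a second example, take $G=1$ and equal in- and out-degrees following a power law with exponent $2.5$, as in the tests of Ref.~\cite{op}. Let the cutoff be $N^{\kappa}$ with $0<\kappa<1/2$, and let the biases be uniform on $[0,1]$ and independent of the degrees. Then $\lQh$ grows like $N^{\kappa/2}$, while the absolute error is $O(N^{\kappa-1/2}\log^3N)$ and tends to zero.

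\subsection{Spatial Networks}

Suppose that every node has bias $q$ and expected in-degree $\sum_jp_{ij}=d$. Then $\phi_i=1$, $\Lambda=qd$, $\mu=qp_{max}$ and $\eps=p_{max}/d$, where $p_{max}=\max p_{ij}$. Equation~\eqref{eq:main} gives an error of at most $C\sqrt{qp_{max}}\log^3N$, whatever the geometry. This covers lattices with long-range links, arbitrarily many weakly coupled communities, and long directed chains of layers closed into a loop.

To test the term containing $t$, place the nodes on a ring and set $q=1$. Let $p_{ij}=d/2R$ for distinct nodes within distance $R=\lfloor N^{\alpha}\rfloor$, and $p_{ij}=0$ otherwise. Here $d>1$ and $0<\alpha<1$ are fixed, and $1/\alpha$ is not an integer. We claim that, in probability as $N\to\infty$,
\begin{equation}
\label{eq:stair}
\lQ\to\max\left(d,\sqrt{\lfloor1/\alpha\rfloor}\right).
\end{equation}

Put $t=\lfloor1/\alpha\rfloor$. Apply Eq.~\eqref{eq:upper} with $y=\max(d,\sqrt{(1+\gamma)t})$. Its right side tends to zero because $\eps\le1/2R$ and $\alpha(t+1)>1$. As $\gamma$ is arbitrary, this gives the upper half of Eq.~\eqref{eq:stair}. Equation~\eqref{eq:lower} gives $\lQ\ge d-o(1)$.

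Finally, an even-numbered node has reciprocated links with at least $t$ odd-numbered nodes with probability at least a constant times $R^{-t}$. These events involve disjoint sets of links, and $NR^{-t}\to\infty$, so one of them occurs with probability tending to one. A star with $t$ reciprocated links has eigenvalue $\sqrt{t}$, which completes the proof of Eq.~\eqref{eq:stair}.

Thus, for $t<d^2<t+1$, mean-field theory is correct when $\alpha>1/(t+1)$ and wrong when $\alpha<1/(t+1)$. The exponent $t+1$ in Eq.~\eqref{eq:upper} cannot be increased. The ring network is locally treelike around a typical node for every $\alpha>0$, so that property alone does not justify the approximation.

\subsection{Size of the Error}

Le Cam's two-point argument shows that the order $\sqrt{\mu}$ cannot be improved. Take $q=1$ and $p_{ij}=p\le1/2$ for all $i\ne j$, so that $\mu=p$. Compare this with the ensemble having $p'=p+\frac1{10}[p/N(N-1)]^{1/2}$. The relative entropy of the two ensembles is at most $N(N-1)(p'-p)^2/[p(1-p)]\le1/50$. By Pinsker's inequality, they assign probabilities differing by at most $1/10$ to any event.

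Their mean-field eigenvalues, however, differ by more than $\sqrt{p}/13$. In at least one of the two ensembles, therefore, $|\lQ-\Lambda|>\sqrt{p}/30$ with probability at least $1/3$. Equation~\eqref{eq:main} is thus optimal here up to the logarithm, from bounded mean degree to dense networks. The restriction to $\Lambda>1$ is also natural: with $q=1$, the largest eigenvalue is either zero or at least one, and cannot approach a fixed $\Lambda$ between these values.

\section{Conclusion}

We have bounded the difference between $\lQ$ and its mean-field value for directed networks with arbitrary independent links and node biases (Sec.~\ref{sec:model}). The upper bound was obtained by sampling loops from the eigenvector of the realized network, and the lower bound by constructing a set of nodes that is reached repeatedly by long walks (Sec.~\ref{sec:bounds}). The applications (Sec.~\ref{sec:tests}) gave (i) finite-$N$ error bounds for the approximations of Ref.~\cite{op}; (ii) their extension to networks with no low-rank structure; and (iii) a sharp threshold exponent beyond which small dense subnetworks determine the eigenvalue.

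Our proofs use the independence of the links, as in the target-degree construction simulated in Ref.~\cite{op}, and do not cover ensembles in which every degree is fixed exactly. We do not claim that the logarithmic factors, or the term linear in $\mu$, are optimal. Special ensembles can also admit weaker hypotheses \cite{burstein} or a full limit law for the fluctuations \cite{hp}.

\end{document}
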